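\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\def\bC{\mathbb C}\def\bP{\mathbb P}\def\bQ{\mathbb Q}\def\bR{\mathbb R}
\def\cO{\mathcal O}\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cY{\mathcal Y}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fm{\mathfrak m}\def\fz{\mathfrak z}
\def\Def{\mathrm{Def}}\def\Gr{\mathrm{Gr}}\def\PGL{\mathrm{PGL}}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Obstructions to realizing Gross's CY-VHS]{Obstructions to the geometric realization of Calabi--Yau variations of Hodge structure over tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
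\begin{abstract}
Let $\Omega$ be an irreducible tube domain of rank $n\ge3$. We show that a Calabi--Yau $n$-fold cannot realize Gross's variation of Hodge structure over $\Omega$ if it has a canonical degeneration with an isolated complete intersection singular point. In rank three, which includes the case $E_7$, we show that any realization forces a geometric transition that lowers $b_2$ without raising $b_3$. This gives a partial negative answer to Gross's realization problem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}

An irreducible tube domain $\Omega=G/K$ of rank $n$ carries a canonical variation of Hodge structure (VHS) $\cV_\Omega$ of weight $n$ and Calabi--Yau (CY) type. It was constructed by Gross \cite{BG} from a representation of $G$. The realization problem asks whether $\cV_\Omega$ is also the VHS given by the deformations of some Calabi--Yau $n$-fold $X$. Only an open subset of $\Omega$ is required to consist of periods of smooth fibres.

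\begin{example}
Elliptic curves solve the problem in rank one, and lattice polarized K3 surfaces give solutions in rank two. In higher rank the natural candidates for $\mathrm{SU}(n,n)$ were the resolved double covers of $\bP^n$ branched along $2n+2$ hyperplanes. They were ruled out in \cite{GSSZ,SXZ}.
\end{example}

Robles \cite{Ro} proved that the characteristic forms of Sheng and Zuo \cite{SZ} decide whether a given family is a realization. To apply this test one must be able to compute the forms. Here we look for obstructions that require no equations for $X$. They come from the \emph{canonical degenerations} of $X$, those whose limit is a Calabi--Yau variety with canonical singularities. From now on $n\ge3$.

\begin{mainthm}[Informal statement of Theorem \ref{T:1}]\label{M:1}
If $X$ realizes $\cV_\Omega$, then no canonical degeneration of $X$ has an isolated complete intersection singular point.
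\end{mainthm}

\noindent Nothing is assumed about the other singularities of the limit, the singularities of the total space, or the local monodromy. In particular, $X$ is not a smoothing of a nodal Calabi--Yau variety.

The second result says that, under numerical hypotheses, a realization must nevertheless have a singular canonical degeneration. Let $\iota$ be the Dynkin index of Gross's representation (\S\ref{S:def}).

\begin{mainthm}[Informal statement of Theorem \ref{T:2}]\label{M:2}
Suppose that $X$ realizes $\cV_\Omega$, that $H^k(X)$ is spanned by Hodge classes whenever $k-n$ is odd, and that $(-1)^n\chi(X)<12\,\iota$. Then $X$ has a singular canonical degeneration in which every local vanishing cycle has period zero.
\end{mainthm}

\noindent The two numerical hypotheses are automatic when $n=3$. In that case we can say more about the degeneration.

\begin{mainthm}[Informal statement of Theorem \ref{T:3}]\label{M:3}
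If a Calabi--Yau threefold $X$ realizes $\cV_\Omega$, then it is obtained by a geometric transition from a Calabi--Yau threefold $X'$ with
\[
 b_2(X')>b_2(X)\qquad\hbox{and}\qquad b_3(X')\ge b_3(X).
\]
The singular threefold in the middle of the transition has a reducible Kuranishi space.
\end{mainthm}

\noindent For comparison, a conifold transition from $X'$ to $X$ always has $b_3(X')<b_3(X)$. If the same strict inequality holds for every transition that lowers $b_2$, then none of the four variations of rank three is realized.

The proofs rest on the fact that, in rank at least three, the fibres of $\cV_\Omega$ are simple rational Hodge structures outside a countable union of subsets of codimension at least two (Lemma \ref{L:simple}). So a degeneration that takes place along a divisor is invisible to the periods. On the other hand, an isolated complete intersection singularity persists along a divisor, and is always visible.

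Several of the ingredients are known. The relation between Hermitian CY-VHS and Shimura varieties is studied by Friedman and Laza \cite{FrL}. The Riemann--Roch identity \eqref{E:grr} is the integrated form of the genus one anomaly equation \cite{BCOV,EFM}. Fang and Lu \cite{FL} used that equation to exclude complete curves from certain moduli spaces of Calabi--Yau manifolds, and the proof of Main Theorem \ref{M:2} adapts their argument. Vanishing cycles of isolated singularities are applied to the rigidity of CY families in \cite{SYZ}. For recent work on singular fibres that monodromy or cohomology fails to detect, see \cite{CKSW,EF}; we borrow the word ``invisible'' from \cite{CKSW}.

\begin{remark}
These results do not settle the realization problem. For $n=3$ we are unable to exclude the transitions of Main Theorem \ref{M:3}, although we know of no example. For $n\ge4$ there is a second gap, since the numerical hypotheses of Main Theorem \ref{M:2} are not automatic.
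\end{remark}

\subsection{Notation}

We work over $\bC$, and cohomology has rational coefficients unless indicated otherwise. A \emph{canonical CY variety} is a normal projective variety $Y$ of dimension $n$ with canonical singularities, $\omega_Y\simeq\cO_Y$, and $H^p(Y,\cO_Y)=0$ for $0<p<n$. It is a \emph{Calabi--Yau $n$-fold} if it is smooth. The Kuranishi space of $Y$ is denoted $\Def(Y)$. For a Calabi--Yau $n$-fold $X$ it is smooth of dimension $h^{n-1,1}(X)$, and the map $s\mapsto H^{n,0}(X_s)$ is an immersion (local Torelli). We write $h=\dim\Omega$.

\section{Gross's canonical CY-VHS}

\subsection{Definition}\label{S:def}

Let $U$ be the real representation of $G$ that underlies $\cV_\Omega$. It is absolutely irreducible, and we regard $G$ as a connected simple subgroup of $\mathrm{GL}(U)$. The central circle of $K$ defines Hodge decompositions
\[
 U_\bC=\bigoplus_{p+q=n}U^{p,q},\qquad
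 \fg_\bC=\fg^{1,-1}\oplus\fg^{0,0}\oplus\fg^{-1,1},
\]
with $\dim U^{n,0}=1$ and $U^{n-1,1}\simeq\fg^{-1,1}$. The $G_\bC$--orbit of $U^{n,0}$ is the minimal homogeneous embedding $\sigma(\check\Omega)\subset\bP U_\bC$ of the compact dual. The orbit of the Hodge filtration is the image of the extended period map $\tau:\check\Omega\to\check D_\Omega$. See \cite{BG} or \cite[\S3]{Ro}.

Set
\begin{equation}\label{E:iota}
 \iota\ :=\ \frac1{2n}\sum_{p+q=n}(p-q)^2\dim U^{p,q}.
\end{equation}
The operator acting by $p-q$ on $U^{p,q}$ is a sum of $n$ orthogonal coroots of long roots. Under the $\mathfrak{sl}_2$ of a long root, $U_\bC$ is a sum of trivial and standard representations. Hence $\iota$ is the number of standard summands, and we obtain the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 \fg & h & \dim U & \iota\\ \hline
 \mathfrak{sp}(2n,\bR) & n(n+1)/2 & \frac1{n+2}\binom{2n+2}{n+1} & \frac1{n+1}\binom{2n}{n}\\
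 \mathfrak{su}(n,n) & n^2 & \binom{2n}{n} & \binom{2n-2}{n-1}\\
 \mathfrak{so}^*(4n) & n(2n-1) & 2^{2n-1} & 2^{2n-3}\\
 \mathfrak e_{7(-25)}\ \ (n=3) & 27 & 56 & 12
\end{array}
\]
In every case $\dim U<5\,\iota$.

\subsection{Realizations}

Let $X$ be a Calabi--Yau $n$-fold. Over $\Def(X)$, let $\cU$ be the smallest rational sub-VHS of $H^n$ whose complexification contains $H^{n,0}$. We say that $X$ \emph{realizes} $\cV_\Omega$ if $\cU_\bR$ is the pull-back of $\cV_\Omega$ under a local biholomorphism $\Def(X)\to\Omega$. This forces $h^{n-1,1}(X)=h$. We do not require $\cU$ to be all of the primitive cohomology, so the definition includes that of \cite{Ro}.

At a very general point, the fibre of $\cU$ is the smallest Hodge substructure containing $H^{n,0}$. Therefore these local sub-VHS glue over any smooth family of deformations of $X$. By analytic continuation and local Torelli, if $X$ realizes $\cV_\Omega$, then so does every Calabi--Yau $n$-fold deformation equivalent to $X$.

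\emph{For the rest of the paper we assume that $X$ realizes $\cV_\Omega$.}

\begin{lemma}[cf.\ \cite{FrL}]\label{L:arith}
Consider a smooth projective family of deformations of $X$ over a smooth connected quasi-projective variety $S$, with surjective Kodaira--Spencer map. Then $G$ is defined over $\bQ$ for the rational structure of $\cU$. After replacing $S$ by a finite \'etale cover, $\cU$ is pulled back under a dominant morphism
\[
 \Phi:S\ \to\ M:=\Gamma\backslash\Omega,
\]
with $\Gamma\subset G$ a neat arithmetic subgroup.
\end{lemma}

\begin{proof}
Let $H$ be the connected algebraic monodromy group of $\cU$. It is a semisimple $\bQ$--group, its Lie algebra $\fh$ is a Hodge substructure of $\mathrm{End}(\cU_s)$ for every $s$, and the lifted period map takes values in one $H(\bR)^\circ$--orbit \cite{An}, \cite[III.A]{GGK}.

The lifted period image is open in $\tau(\Omega)$, so the monodromy preserves $\tau(\check\Omega)$ and $\sigma(\check\Omega)$. The latter spans $\bP U_\bC$, and its connected automorphism group is the adjoint group of $G_\bC$. Thus $H_\bC\subset\bC^*\cdot G_\bC$, and semisimplicity gives $H_\bC\subset G_\bC$. Since $H(\bR)^\circ$ has an open orbit in $\Omega$, the algebra $\fh_\bC$ contains $\fg^{-1,1}$ and its conjugate. These generate $\fg_\bC$, so $H_\bC=G_\bC$.

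A subgroup of finite index in the monodromy group now lies in a neat arithmetic subgroup $\Gamma$. The resulting map to $M$ is algebraic by \cite{Bo}, and its image has nonempty interior.
\end{proof}

We continue to write $\cU$ for the rational VHS on $M$ or $\Omega$. Let $M^*$ be the Baily--Borel compactification \cite{BB}. The largest proper boundary components of $\Omega$ have codimension $1+a(n-1)$, with $a=1,2,4,8$ in the four rows of the table. In particular, $M^*\backslash M$ has codimension at least three.

\subsection{Simple fibres}

The hypothesis $n\ge3$ enters through the following lemma.

\begin{lemma}\label{L:simple}
The points $y\in\Omega$ at which $\cU_y$ is not a simple rational Hodge structure lie in a countable union of analytic subsets of codimension at least two.
\end{lemma}

\begin{proof}
If $\cU_y$ is not simple, then it has a rational Hodge endomorphism $\epsilon$ that is not a scalar. There are countably many candidates for $\epsilon$. Fix one, and let $\fz\subset\fg_\bC$ be its centralizer. At a point $y$ where $\epsilon$ has type $(0,0)$, the algebra $\fz$ is stable under conjugation and the Hodge decomposition. The Zariski tangent space to the Hodge locus of $\epsilon$ is contained in $\fz^{-1,1}$. So it suffices to show that $\fz^{-1,1}$ has codimension at least two in $\fg^{-1,1}$.

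If the codimension is zero, then $\fz=\fg_\bC$ and $\epsilon$ is a scalar. Suppose that it is one. Let $\fm$ be the Killing orthogonal complement of $\fz$. It is a $\fz$--module, and $\fm^{-1,1}=\bC v$ is the Hermitian orthogonal complement of $\fz^{-1,1}$. Since $\bar v\in\fm$, we have
\begin{equation}\label{E:triple}
 [\xi,[\xi,\bar v]]\ \in\ \bC v\qquad\hbox{for all }\xi\in\fg^{-1,1}\hbox{ orthogonal to }v.
\end{equation}

Identify $\fg^{-1,1}$ with the complexification of the simple Euclidean Jordan algebra $J$ of $\Omega$ \cite[Chapter X]{FK}. Up to a nonzero constant, the left side of \eqref{E:triple} is $P(\xi)\bar v$, where $P(\xi)u=2\xi(\xi u)-\xi^2u$. After acting by $K$, we may assume that $v=\sum t_ie_i$, for a Jordan frame $e_1,\ldots,e_n$ and real numbers $t_i\ge0$ with $t_1>0$.

Fix $j\ne1$, and take a nonzero $\xi$ in the Peirce space $J_{1j}$. Then $\xi$ is orthogonal to $v$, and $\xi^2=c\,(e_1+e_j)$ with $c>0$. The Peirce rules give
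\[
 P(\xi)\bar v\ =\ c\,(t_1e_j+t_je_1).
\]
By \eqref{E:triple}, this nonzero vector is proportional to $v$. So $t_j\ne0$, and $t_k=0$ for $k\ne1,j$. Taking $j=2$ gives $t_3=0$, while taking $j=3$ gives $t_3\neq0$. This is a contradiction.
\end{proof}

\section{Canonical degenerations}

\subsection{Definition}

A \emph{canonical degeneration of $X$} is a flat projective morphism $\cY\to B$ to a smooth pointed curve $(B,0)$ with two properties: the fibre $Y_0$ is a canonical CY variety, and the nearby fibres $Y_t$ are Calabi--Yau $n$-folds deformation equivalent to $X$. We call it \emph{singular} if $Y_0$ is singular. We can now state Main Theorem \ref{M:1} precisely.

\begin{theorem}\label{T:1}
Let $\Omega$ be an irreducible tube domain of rank $n\ge3$, and suppose that $X$ realizes $\cV_\Omega$. If $\cY\to B$ is any canonical degeneration of $X$, then $Y_0$ is not a local complete intersection at any isolated point of its singular locus.
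\end{theorem}

\noindent The proof is given in \S\ref{S:pf1}.

\subsection{The transcendental Hodge structure}\label{S:tr}

Let $H$ be a rational mixed Hodge structure with $\dim\Gr^0_FH=1$. Exactly one of its simple constituents has $\Gr_F^0\ne0$; call it $T(H)$. By strictness, a morphism $H\to H'$ that is an isomorphism on $\Gr_F^0$ gives $T(H)\simeq T(H')$.

Canonical singularities are rational, and so Du Bois. Therefore a canonical CY variety $Y$ has $\Gr_F^0H^n(Y)=H^n(Y,\cO_Y)\simeq\bC$, and we set $T(Y):=T(H^n(Y))$. Pull-back to a resolution is an isomorphism on $\Gr^0_F$, so $T(Y)$ is a birational invariant. For a canonical degeneration, the specialization map
\begin{equation}\label{E:sp}
 \mathrm{sp}:H^n(Y_0)\ \to\ H^n_{\lim}
\end{equation}
to the limit mixed Hodge structure is also a morphism that is an isomorphism on $\Gr_F^0$ \cite{St}, \cite{KLSV}.

\begin{lemma}\label{L:isotriv}
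Consider a flat projective family of canonical CY varieties $Y_b$ over an irreducible curve. If the isomorphism class of $T(Y_b)$ is constant, then the general fibres are isomorphic to one another.
\end{lemma}

\begin{proof}
Shrink the base so that the family has a simultaneous resolution. The smallest rational sub-VHS of $H^n$ containing $H^{n,0}$ has very general fibre $T(Y_b)$. An isomorphism class of rational Hodge structures is a countable subset of the period domain. So this sub-VHS has constant period map and finite monodromy. Its top Hodge bundle, which is the moduli part in the canonical bundle formula, therefore has degree zero.

By \cite[Theorem 3.3]{Am}, after a generically finite base change the family is, over a dense open set, the pull-back of a family whose moduli part is big. The moduli parts agree under pull-back. So the base of the second family is a point.
\end{proof}

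\subsection{Invisible degenerations}

We say that a canonical degeneration is \emph{invisible} if $\cU$ extends over $0\in B$ as a VHS, and the fibre $\cU_0$ is a simple Hodge structure.

\begin{proposition}\label{P:inv}
Let $\cY\to B$ be an invisible degeneration of $X$.
\begin{enumerate}
\item[(a)] The image of \eqref{E:sp} contains $\cU_0$. Consequently, the holomorphic $n$--form of $Y_t$ is exact on the Milnor fibre of every point of $Y_0$.
\item[(b)] The fibre $Y_0$ has no isolated complete intersection singular point.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The VHS $\cU$ is a direct summand of $H^n$, so $H^n_{\lim}=\cU_0\oplus H'$ as mixed Hodge structures, with $\Gr_F^0H'=0$. Let $I$ be the image of $\mathrm{sp}$; it has $\Gr_F^0I\ne0$. If $I\cap\cU_0=0$, then $I$ embeds in $H'$, which is impossible. As $\cU_0$ is simple, it follows that $\cU_0\subset I$.

A class in $I$ extends to the total space over a small disc. So it vanishes on a contractible neighborhood of any $y\in Y_0$, and in particular on the Milnor fibre at $y$. The class of the holomorphic $n$--form lies in $\cU_t\otimes\bC$, so the same is true of it.

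(b) Suppose that $y$ is such a point, and let $\omega$ generate $\omega_{\cY/B}$ in a neighborhood of $Y_0$. Using analytic germs, form the Brieskorn module
\[
 H''\ =\ \omega_{\cY/B,y}\,/\,\mathrm d\,\Omega^{n-1}_{\cY/B,y}.
\]
By Greuel's theorem \cite{Gre}, \cite[Chapter 8]{Lo}, this is a free $\bC\{t\}$--module, and for $t\ne0$ it is the cohomology bundle of the Milnor fibres. By (a), the class of $\omega$ in $H''$ is torsion, and hence zero. So the germ of $\omega$ lies in the image of $\Omega^n_{\cY/B,y}\to\omega_{\cY/B,y}$.

That image is $\mathcal J\cdot\omega$, where $\mathcal J$ is generated by the maximal minors of the relative Jacobian matrix. Since $y$ is a singular point of $Y_0$, the ideal $\mathcal J$ is proper. This is a contradiction.
\end{proof}

\subsection{Families over complete curves}

Invisible degenerations suffice to complete a family of deformations of $X$ over a suitable curve.

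\begin{proposition}\label{P:curve}
There exist a smooth complete curve $C$, a nonconstant morphism $C\to M$, and a flat projective morphism $f:\cY\to C$ with the following properties.
\begin{enumerate}
\item[(i)] At every point of $C$, the morphism $f$ is an invisible degeneration of $X$, possibly with smooth fibre. Its VHS $\cU$ is pulled back from $M$.
\item[(ii)] The variety $\cY$ is $\bQ$--factorial, and its divisors span $H^2$ of a general fibre.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $X$ by a sufficiently ample complete linear system. Apply Lemma \ref{L:arith} to a connected Zariski neighborhood $S$ of $[X]$ in the Hilbert scheme, over which the fibres are smooth. A very general complete intersection curve in $M^*$ misses the boundary and the image of the locus of Lemma \ref{L:simple}, and its general point lies in $\Phi(S)$. Choose a curve in $S$ dominating it, and let $C$ be the smooth complete model. Then $\cU$ extends over $C$, and all of its fibres are simple.

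Since $H^2(X,\cO_X)=0$, divisors span $H^2$ of the geometric generic fibre. After a finite base change we may assume that a spanning set is defined over $\bC(C)$, and that the family has a projective semistable model. Run the minimal model program over $C$ \cite{Fu}. This leaves the smooth fibres unchanged. It ends with a $\bQ$--factorial variety $\cY$ for which $K_\cY$ is trivial locally over $C$, and $(\cY,Y_c)$ is divisorial log terminal for all $c$.

That $Y_c$ is canonical follows by the argument of \cite{To,KLSV}, which we recall. Since $\cU$ extends over $c$, the space $\Gr_F^0H^n_{\lim}$ has type $(0,n)$. So some component of the semistable fibre has $h^{0,n}\ne0$. This component is not uniruled, and therefore is not contracted. If $Y_c$ were reducible, adjunction would show that all of its components are uniruled. Hence $Y_c$ is irreducible. It is then normal and log terminal with trivial dualizing sheaf, and so canonical. Finally, the numbers $h^p(\cO)$ are constant in a flat projective family with Du Bois fibres.
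\end{proof}

\section{Proof of Theorem \ref{T:1} (Main Theorem \ref{M:1})}\label{S:pf1}

Suppose that $y\in Y_0$ is an isolated complete intersection singular point. We will deform the given degeneration to an invisible one that still has such a point.

\subsection{The discriminant}

Embed the fibres near $0\in B$ in $\bP^N$ by the complete linear system of a large power of a relatively ample line bundle. At the points $[Y_t]$, $t\ne0$, the Hilbert scheme is smooth of dimension $h+g$, where $g=\dim\PGL_{N+1}$. Take the reduced irreducible component through these points. Let $Z_1$ be its open subset on which the fibres are integral, Gorenstein with rational singularities, and embedded by a complete linear system without higher cohomology. Then $[Y_0]\in Z_1$, and all the fibres over $Z_1$ are canonical CY varieties.

These varieties are not uniruled, so they have finite stabilizers in $\PGL_{N+1}$. Consequently, all the orbits in $Z_1$ have dimension $g$, and are closed.

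Apply Lemma \ref{L:arith} to the locus of smooth fibres in $Z_1$. We obtain a connected finite \'etale cover $S$ of that locus, and a morphism $\Phi:S\to M$. Let $Z\supset S$ be the normalization of $Z_1$ in $\bC(S)$. Fix $z_0\in Z$ over $[Y_0]$.

Near $y$, the family over $(Z,z_0)$ is induced from the versal deformation of $(Y_0,y)$. The discriminant of that deformation is a hypersurface \cite[Chapter 4]{Lo}. Its equation pulls back to a function that vanishes at $z_0$, but not at the points of $S$. It follows that there are a prime divisor $E\subset Z\backslash S$, and a nonempty analytic open subset $E'\subset E$, such that
\begin{equation}\label{E:persist}
 \begin{array}{c}
 \hbox{for every $z\in E'$, the fibre $Y_z$ has an isolated}\\
 \hbox{complete intersection singular point.}
 \end{array}
\end{equation}

\subsection{Periods along the discriminant}

As $Z$ is normal and $M^*$ is projective, $\Phi$ extends over a dense Zariski open subset $E^\circ\subset E$. Given $z\in E^\circ$, choose a smooth pointed curve mapping to $(Z,z)$ whose general point maps to $S$. The family over this curve is a canonical degeneration. By Wang's theorem \cite{Wa}, its central point is at finite Weil--Petersson distance.

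The Weil--Petersson form is the curvature of $H^{n,0}$. So it is pulled back from an invariant K\"ahler metric on $M$, and this metric is complete. Therefore $\Phi(z)\in M$. It follows that $\cU$ extends over the central point, and \S\ref{S:tr} gives
\begin{equation}\label{E:TT}
 T(Y_z)\ \simeq\ T(\cU_{\Phi(z)})\qquad\hbox{for all } z\in E^\circ.
\end{equation}

\begin{lemma}\label{L:dim}
We have $\dim\Phi(E^\circ)\ge h-1$.
\end{lemma}

\begin{proof}
Since $\dim E=h+g-1$, it suffices to show that the fibres of $\Phi|_{E^\circ}$ have dimension at most $g$. Let $A$ be an irreducible curve in a fibre. By \eqref{E:TT} and Lemma \ref{L:isotriv}, the varieties $Y_z$ are isomorphic to a fixed $Y$, for general $z\in A$. The group $\mathrm{Pic}(Y)$ is countable, because $H^1(Y,\cO_Y)=0$. So these points $z$ map into countably many $\PGL_{N+1}$--orbits. The orbits are closed, and so all of $A$ maps into one of them.

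Any two points of an irreducible variety lie on an irreducible curve. Thus each irreducible component of the fibre maps into a single orbit. Since $Z\to Z_1$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
By Lemmas \ref{L:simple} and \ref{L:dim}, the Hodge structure $\cU_{\Phi(z)}$ is simple for very general $z\in E'\cap E^\circ$. A curve through such a point, chosen as above, gives an invisible degeneration with central fibre $Y_z$. Now \eqref{E:persist} contradicts Proposition \ref{P:inv}(b).
\end{proof}

\section{Main Theorem \ref{M:2}}

\subsection{Precise statement of Main Theorem \ref{M:2}}

\begin{theorem}\label{T:2}
Let $\Omega$ be an irreducible tube domain of rank $n\ge3$, and suppose that $X$ realizes $\cV_\Omega$. Assume that
\begin{equation}\label{E:num}
 \begin{array}{c}
 h^{p,q}(X)=0\ \hbox{ whenever $p\ne q$ and $p+q-n$ is odd},\\[2pt]
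 \hbox{and}\quad(-1)^n\chi(X)<12\,\iota.
 \end{array}
\end{equation}
Then the family of Proposition \ref{P:curve} has a singular fibre. In particular, $X$ has a singular invisible degeneration.
\end{theorem}

\begin{example}\label{eg:num}
A realization $X$ satisfies \eqref{E:num} in each of the following cases.
\begin{enumerate}
\item[(a)] The dimension $n$ is odd, and $H^*(X)$ is spanned by $\cU$ and Hodge classes. Then $-\chi(X)<\dim U<5\,\iota$. This case includes every realization with $n=3$.
\item[(b)] The dimension $n$ is even, and $H^*(X)$ is spanned by $\cU$ and at most $7\,\iota$ Hodge classes; for instance, by $\cU$ and the powers of an ample class.
\item[(c)] We have $n=4$, $b_3(X)=0$ and $b_2(X)<h$. Here Riemann--Roch gives $\chi(X)=6(8+b_2+h)$, and the table gives $\iota=h+4$.
\end{enumerate}
\end{example}

Together with Theorem \ref{T:1}, this yields the following.

\begin{corollary}
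Consider a Calabi--Yau $n$-fold satisfying \eqref{E:num}. Suppose that the central fibre of each of its canonical degenerations is either smooth or has an isolated complete intersection singular point. Then it does not realize $\cV_\Omega$.
\end{corollary}

\subsection{Proof of Theorem \ref{T:2}}

Suppose that the morphism $f:\cY\to C$ of Proposition \ref{P:curve} is smooth. Let $\lambda=f_*\omega_{\cY/C}$, so that $\omega_{\cY/C}=f^*\lambda$. This bundle is pulled back from a positively curved line bundle on $M$, so $\deg\lambda>0$. Define
\[
 d_k\ :=\ \sum_{p+q=k}p\,\deg R^qf_*\Omega^p_{\cY/C}.
\]
The same expression is defined for any polarizable VHS on $C$. It is additive on direct sums, and nonnegative by Griffiths's curvature formula \cite{Gri}. It vanishes when there is only one Hodge type, because a flat bundle has degree zero.

Let $x_1,\ldots,x_n$ be the Chern roots of $T_{\cY/C}$. Differentiating $\prod_i(1-ue^{-x_i})$ at $u=1$, we find
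\[
 \sum_p(-1)^p\,p\ \mathrm{ch}(\Omega^p_{\cY/C})\,\mathrm{td}(T_{\cY/C})
 \ =\ -\sum_i\frac{x_i}{e^{x_i}-1}\prod_{j\ne i}x_j.
\]
The term of degree $n+1$ is $-c_1c_n/12$, and $c_1=-f^*c_1(\lambda)$. So the Grothendieck--Riemann--Roch theorem gives
\begin{equation}\label{E:grr}
 \sum_k(-1)^kd_k\ =\ \frac{\chi(X)}{12}\,\deg\lambda.
\end{equation}

Next we compute the contribution of $\cU$ to $d_n$. The bundles $\det\cU^{p,q}$ and $\lambda$ are induced by characters of $K$. The center of $K$ is one-dimensional, so a character is determined, up to finite order, by its restriction to the central circle. These restrictions have weights $(p-q)\dim U^{p,q}$ and $n$, respectively. Hence
\[
 \deg\cU^{p,q}\ =\ \frac{p-q}{n}\,\dim U^{p,q}\,\deg\lambda.
\]
These degrees sum to zero, and $p=\frac n2+\frac{p-q}2$. So \eqref{E:iota} yields $\sum p\deg\cU^{p,q}=\iota\deg\lambda$. As $\cU$ is a direct summand of $H^n$, we conclude that $d_n\ge\iota\deg\lambda$.

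The first hypothesis in \eqref{E:num} gives $d_k=0$ when $k-n$ is odd. Therefore \eqref{E:grr} implies
\[
 (-1)^n\,\frac{\chi(X)}{12}\,\deg\lambda\ =\ \sum_{k-n\ \mathrm{even}}d_k\ \ge\ \iota\,\deg\lambda.
\]
This contradicts the second hypothesis. \qed

\section{Main Theorem \ref{M:3}}

\subsection{Precise statement of Main Theorem \ref{M:3}}

Now let $n=3$, so that $\fg$ is one of $\mathfrak{sp}(6,\bR)$, $\mathfrak{su}(3,3)$, $\mathfrak{so}^*(12)$ and $\mathfrak e_{7(-25)}$. Since $h^{2,1}(X)=h$, the VHS $\cU$ is all of $H^3$.

\begin{theorem}\label{T:3}
Suppose that the Calabi--Yau threefold $X$ realizes $\cV_\Omega$. Then $X$ has an invisible degeneration whose central fibre $Y_0$ has the following properties.
\begin{enumerate}
\item[(a)] The threefold $Y_0$ is not terminal.
\item[(b)] Let $\pi:Y'\to Y_0$ be a projective $\bQ$--factorial terminalization, and let $X'$ be a general small deformation of $Y'$. Then $X'$ is a Calabi--Yau threefold with $b_2(X')>b_2(X)$ and $b_3(X')\ge b_3(X)$.
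\item[(c)] The germ $\Def(Y_0)$ is reducible.
\end{enumerate}
\end{theorem}

\begin{corollary}
Consider a Calabi--Yau threefold such that the central fibre of each of its canonical degenerations has an irreducible Kuranishi space. Then it realizes none of Gross's four variations over the irreducible tube domains of rank three.
\end{corollary}

\subsection{Proof of Theorem \ref{T:3}}

Let $f:\cY\to C$ be as in Proposition \ref{P:curve}. By Theorem \ref{T:2} and Example \ref{eg:num}(a), it has a singular fibre $Y_0$.

(a) Gorenstein terminal threefold singularities are isolated hypersurface singularities. So Proposition \ref{P:inv}(b) shows that $Y_0$ is not terminal. In particular, $\pi$ is not an isomorphism.

(b) The threefold $Y'$ is a $\bQ$--factorial CY variety with terminal singularities. Its Kuranishi space is smooth by Namikawa \cite{Na}, and its general deformation $X'$ is smooth by Namikawa and Steenbrink \cite{NS}. Moreover, $X'$ is projective, because $H^2(Y',\cO)=0$. The Milnor fibres of the singular points of $Y'$ are $2$--connected. Therefore
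\begin{equation}\label{E:milnor}
 H^2(Y')\ \simeq\ H^2(X')\qquad\hbox{and}\qquad H^3(Y')\ \hookrightarrow\ H^3(X').
\end{equation}
By \S\ref{S:tr} and the simplicity of $\cU_0$, we have $T(Y')\simeq T(Y_0)\simeq\cU_0$. So $b_3(X')\ge\dim\cU_0=b_3(X)$.

By Proposition \ref{P:curve}(ii), there are Cartier divisors $D_1,\ldots,D_{b_2(X)}$ on $\cY$ that restrict to a basis of $H^2(Y_t)$. We claim that their pull-backs to $Y'$ are linearly independent. Suppose that a rational combination $D$ pulls back to zero in $H^2(Y')$, and let $L$ be relatively ample. Then $D\cdot L^2=D^2\cdot L=0$ on $Y_0$, and hence on $Y_t$. The Hodge index theorem forces $D$ to vanish in $H^2(Y_t)$. This proves the claim.

All these classes have degree zero on a curve contracted by $\pi$. So an ample class of $Y'$ is not in their span. Now \eqref{E:milnor} gives $b_2(X')>b_2(X)$.

(c) Suppose that $\Def(Y_0)$ is irreducible. The variety $Y_0$ is not uniruled and has $H^1(Y_0,\cO)=0$, so it has no nonzero vector fields. Its Kuranishi family is therefore universal at all nearby points. Some of the fibres are the $Y_t$, so $\dim\Def(Y_0)=h$. The smooth fibres lie over a connected dense open subset, and they all have second Betti number $b_2(X)$.

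Since $R\pi_*\cO_{Y'}=\cO_{Y_0}$, deformations of $Y'$ blow down to deformations of $Y_0$ \cite[Proposition 11.4]{KM}. That is, we have a holomorphic map
\[
 \beta:\Def(Y')\ \to\ \Def(Y_0)
\]
and crepant birational morphisms $Y'_s\to Y_{\beta(s)}$. On a fibre of $\beta$, the Hodge structure $T(Y'_s)$ has constant isomorphism class. By countability, the line $H^{3,0}(Y'_s)$ is then locally constant along the fibre wherever $Y'_s$ is smooth. Local Torelli shows that $\beta$ has discrete fibres on the locus of smooth $Y'_s$.

By (b), $\dim\Def(Y')=h^{2,1}(X')\ge h$. So the image of this locus has nonempty interior in $\Def(Y_0)$. Hence there is an $s$ for which both $Y'_s$ and $Y_{\beta(s)}$ are smooth. A crepant birational morphism between smooth projective varieties is an isomorphism. Thus $b_2(X')=b_2(X)$, which contradicts (b). \qed

\end{document}
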